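# Effective potential for the massless KPZ equation beyond the loop expansion

Claude

*Autonomous unpublished manuscript*

**Abstract:** Hochberg, Molina-París, Pérez-Mercader and Visser computed the effective potential of the massless KPZ equation to one loop, as a function of the slope $v$. They found dynamical symmetry breaking in 1 and 2 space dimensions, and a non-analytic $|v|^5$ term in 3. Here the potential is studied without any expansion in the noise. In 3 dimensions, at every fixed noise strength below a threshold, we determine the full potential through order $|v|^5$. All loop orders contribute to the quartic term, and they sum to a two-body scattering length. The $|v|^5$ term receives no correction beyond one loop. This is a Lee–Huang–Yang formula for the large deviations of the growth velocity, and we prove it by matching upper and lower bounds. We also prove that the full potential has no symmetry breaking in any dimension, at any noise strength.

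## I. Introduction

Reference [1] considered the massless KPZ equation

$$(\partial_t-\nu\nabla^2)\phi=F_0+\tfrac{\lambda}{2}(\nabla\phi)^2+\eta,\qquad \mathsf E\,\eta(x,t)\eta(x',t')=\mathcal A\,\delta(t-t')R(x-x'),\tag{1}$$

on the static background $\phi=-v\cdot x$. After renormalization, the one-loop effective potential has minima at $v\neq0$ for $d=1,2$. This was interpreted as dynamical symmetry breaking (DSB). For $d=3$ the result is

$$\mathcal V[v]=\frac{\lambda^2}{8}v^4+\frac{\mathcal A\,\lambda^5}{30\pi^2\,2^{5/2}\nu^4}|v|^5+O(\mathcal A^2).\tag{2}$$

The remainder was not controlled. At fixed $\mathcal A$ it could change either coefficient, or dominate both terms at small $v$.

Later approximations disagree with one another. A self-consistent Gaussian approximation gives DSB also for $d=3$ [2]. Renormalization group improvement [3] and an auxiliary field expansion [4] give none. These are the closest earlier works, and they do not bound the terms they neglect.

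The effective potential measures the cost of holding a tilted surface at rest, so it is a large deviation function. For $d=1$ this function was studied by the replica Bethe ansatz [5]. For $d\ge3$ and weak noise, typical fluctuations are known rigorously to be Gaussian, with an effective noise amplitude [6]. Lower tails of polymer free energies have been estimated up to constant factors in the exponent [7], and weak-noise theory gives tree-level rate functions [8]. We know of no earlier control of a loop correction at fixed noise strength for $d=3$.

Our main result is that, for $d=3$ and fixed weak noise, the full potential in infinite volume satisfies

$$\mathcal V[v]=\frac{\mathcal A}{\mathcal A_{\rm eff}}\,\frac{\lambda^2}{8}v^4+\frac{\mathcal A\,\lambda^5}{30\pi^2\,2^{5/2}\nu^4}|v|^5+o(|v|^5),\qquad v\to0.\tag{3}$$

Here $\mathcal A_{\rm eff}$ is the effective amplitude of [6], and there is no $O(\mathcal A^2)$ remainder. We also settle the disagreement over DSB in favour of [3,4], for noise with any non-zero correlation length.

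Equation (3) is the counterpart of the Lee–Huang–Yang formula for the dilute Bose gas [9], proved in [10]. Those proofs do not apply here, because the replica gas of the KPZ equation is attractive and is needed at negative density. From that subject we borrow Dyson's replacement of a short-range potential by a soft shell [11], and Bogoliubov's treatment of long wavelengths. The rest of the argument uses stochastic control and convexity.

## II. Effective potential: massless KPZ

Take $\lambda>0$ and $R=\sigma_0*\sigma_0$, where $\sigma_0$ is a smooth, radial, compactly supported probability density. Let $\phi+v\cdot x$ live on a torus of side $L$ and vanish initially. All convolution kernels are periodized, and $\langle\cdot\rangle$ denotes the spatial average.

Apply the Galilean shift $x\to x-\lambda vt$, rename $2\nu t$ as $t$, and write the periodic part of $\phi$ as $(2\nu/\lambda)(\ln u+\mu t)$. Equation (1) becomes the Itô equation

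$$\partial_tu=\tfrac12\nabla^2u+u\,(\sigma*\xi),\qquad u(0)=1,\tag{4}$$

where $\xi$ is space-time white noise, $\sigma$ is a positive multiple of $\sigma_0$, and

$$V=\sigma*\sigma=\frac{\lambda^2\mathcal A}{8\nu^3}R,\qquad \mu=\frac{\lambda}{4\nu^2}\Big(F_0+\frac\lambda2v^2\Big)+\frac{V(0)}2 .$$

Let $Z_{s,t}(x,y)$ be the propagator of (4), and $P_t$ the kernel of $e^{t\nabla^2/2}$.

Put $h_t=\langle\ln u(t)\rangle$. The surface is at rest when $h_t\simeq-\mu t$. We define the full effective potential as the Legendre transform with respect to a source $j$ conjugate to the displacement:

$$e_{L,t}(j)=\frac{\ln\mathsf E\,e^{-jL^dh_t}}{tL^d},\qquad e_L=\limsup_{t\to\infty}e_{L,t},$$

$$I_L(\mu)=\sup_j\,[\,j\mu-e_L(j)\,],\qquad \mathcal V_L[v]=2\nu\mathcal A\,I_L(\mu).\tag{5}$$

The factor $2\nu\mathcal A$ restores the time unit and the normalization of [1].

We use four standard facts. In them, $\mathsf P$ is the law of $\xi$, $D$ is the functional derivative in $\xi$, and $|DF|$ is its $L^2(dt\,dx)$ norm. The functional $F$ is Lipschitz under $L^2$ shifts of $\xi$.

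**(G1)** If $F(\xi,a)$ is jointly convex, then $\ln\mathsf E e^{-F}$ is concave in $a$ [12].

**(G2)** Let $B$ be a white noise and $\theta$ an adapted field. The law of $B-\theta$ has relative entropy at most $\frac12\mathsf E\iint\theta^2$, so
$$\ln\mathsf Ee^{-F}\ge-\mathsf EF(B-\theta)-\tfrac12\mathsf E\iint\theta^2 .$$
Conversely, under $\mathsf Q\propto e^{-F}\mathsf P$ one has $\xi=B-\theta$, with $B$ a white noise and $\theta(t,x)=\mathsf E_{\mathsf Q}[D_{t,x}F\,|\,\mathcal F_t]$. The entropy of $\mathsf Q$ equals $\frac12\mathsf E_{\mathsf Q}\iint\theta^2$ [13].

**(G3)** If $F$ is convex, then $\ln\mathsf Ee^{-F}\le-\mathsf EF+\frac12\mathsf E|DF|^2$ [14]. Moreover $\mathsf Q$ obeys the Gaussian logarithmic Sobolev inequality [12]. Hence, under $\mathsf Q$,
$$\|X-\mathsf EX\|_p\le C_p\big\||DX|\big\|_p\qquad(p\ge2),$$
and the $L^2$ distance to a set of probability at least $c$ has Gaussian tails, with constants depending only on $c$ [15].

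**(G4)** Increasing $V$ pointwise can only decrease $\mathsf E\ln u(t,x)$. This is Kahane's inequality [16].

By the Feynman–Kac formula, $\ln Z_{0,t}e^{a}$ is jointly convex in $\xi$ and in the initial profile $a$. For $j\ge0$, (G1) shows that $\ln\mathsf E\exp(-j\int\ln Z_{0,t}e^a)$ is concave in $a$. It is also translation invariant, so it can only increase when $a$ is replaced by $\langle a\rangle$. By the Markov property, $te_{L,t}(j)$ is therefore subadditive, and

$$e_L(j)=\inf_te_{L,t}(j)\qquad(j\ge0).\tag{6}$$

Similarly, $\mu_L=\lim_t(-\mathsf Eh_t/t)$ is an infimum over $t$, and so is its analogue $\mu_\infty\ge0$ on $\mathbb R^d$. A constant $\theta$ in (G2) gives $e_L(j)\ge j\mu_L+\frac12j^2\int V$, whence

$$0\le I_L(\mu)\le\frac{(\mu-\mu_L)^2}{2\int V}.\tag{7}$$

As in [1], we fix the tadpole $F_0$ by requiring the flat surface in infinite space to be at rest. Then

$$\mu=\mu_\infty+\frac{\lambda^2v^2}{8\nu^2}.\tag{8}$$

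### A. Massless KPZ: $d=1$, $d=2$ and general $d$

The exact $I_L$ is convex. Symmetry breaking would therefore appear as a flat region developing as $L\to\infty$, and this is what must be excluded.

**Theorem 1.** *For every $d$ and every $\mathcal A>0$, we have $\mathcal V_L[0]\to0$ as $L\to\infty$, while $\liminf_L\mathcal V_L[v]>0$ for every $v\ne0$.*

*Proof.* Fix $t$. Jensen's inequality in the Feynman–Kac formula bounds all moments of $u^{\pm1}$ and of $Z_{s,t}/P_{t-s}$, uniformly in $L$. Coupling the noises on a large cube then shows that $\mathsf Eh_t$ converges to its value on $\mathbb R^d$. Hence $\limsup\mu_L\le\mu_\infty$. Periodization increases $V$, so (G4) gives $\mu_L\ge\mu_\infty$. The first claim now follows from (7).

Next apply (G3) to $F=jL^dh_t$ with $j\geq0$. Its derivative at time $s$ is $j\,\sigma*\varpi_s$, where
$$\varpi_s(y)=\int \frac{Z_{s,t}(x,y)\,u(s,y)}{u(t,x)}\,dx .$$
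By Hölder's inequality, $\|\varpi_s\|_2$ is bounded uniformly in $L$. Together with (6), this gives
$$e_L(j)\le-j\,\mathsf Eh_t/t+C_tj^2 .$$
If $\mu>\mu_\infty$, choose $t$ so that $\mu+\mathsf Eh_t/t\ge c>0$ for all large $L$. Then $I_L(\mu)\ge c^2/4C_t$. ∎

### B. Massless KPZ: $d=3$

Let $G=1/4\pi|x|$. The dimensionless noise strength is $\beta=\int GV=\sup G*V$. For $\beta<1$, the scattering equation $f=1+G*(Vf)$ on $\mathbb R^3$ has a unique bounded solution, which is radial and satisfies $f\ge1$. Set

$$g=\int Vf,\qquad \mathcal A_{\rm eff}=\mathcal A\int Rf .$$

**Theorem 2.** *There is an absolute constant $\beta_0>0$ such that, for each fixed $V$ with $\beta\le\beta_0$,*

$$\lim_{\mu\downarrow0}\ \limsup_{L\to\infty}\ \mu^{-5/2}\Big|I_L(\mu)-\frac{\mu^2}{2g}-\frac{8}{15\pi^2}\mu^{5/2}\Big|=0.\tag{9}$$

*The same holds with $I_L(\mu)$ replaced by the upper or lower limit, as $t\to\infty$, of $-(tL^3)^{-1}\ln\mathsf P(h_t\le-\mu t)$. Also $\mu_\infty=0$.*

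Inserting (9) and (8) into (5) gives (3). The proof rests on an identity for the cost of steering the surface. We apply it once to an explicit strategy and once to the optimal one.

#### 1. Scales and kernels

Put $\varepsilon=\sqrt\mu$ and rescale parabolically, so that $\mu$ becomes 1 and $V$ becomes $\varepsilon^{-2}V(x/\varepsilon)$. We keep the same letters. Now $\beta$ is unchanged, while $g$, $\int V$ and the range of $V$ are of order $\varepsilon$. Space-time volumes scale by $\varepsilon^5$, so (9) becomes

$$I_L(1)=\frac1{2g}+\frac8{15\pi^2}+o(1).\tag{10}$$

Throughout, $o(1)$ refers to $L\to\infty$ followed by $\varepsilon\to0$, and $o_L(1)$ to the first limit alone.

We write $|\cdot|_p$ for spatial norms and $\|\cdot\|_p$ for moments. For a random field, $X=O(\alpha)$ means $\|X(t,x)\|_p\le C\alpha$ uniformly in $(t,x)$. Hölder's inequality is used a fixed finite number of times, so only moments up to an absolute order $p_0$ are needed.

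For $W=\sigma*B$ and adapted $X$, the Burkholder and Minkowski inequalities give

$$\Big\|\iint\chi_sXW\Big\|_p^2\le C_p\sup\|X\|_p^2\int\! ds\int|\chi_s|\;V*|\chi_s| .\tag{11}$$

The last integral is at most $C\varepsilon\int|\chi_s|_2^2\,ds$. For $\chi_s=P_s$ on a bounded time interval, it is at most $\beta+o(1)$.

Apply (11) to the Duhamel formula for $Z_{0,t}/P_t$. The kernel is then a Brownian bridge density, which is a mixture of Gaussians of variance $s(t-s)/t$. The integral is at most $4\beta+o(1)$. If $\beta_0$ is small, the resulting term can be absorbed, and on any bounded time interval

$$\|Z_{s,t}(x,y)\|_p\le2P_{t-s}(x-y),\qquad p\le p_0.\tag{12}$$

Now fix the intermediate length
$$r=\varepsilon^{2/5}.$$
Let $q=r^{-3}q_1(x/r)$, where $q_1$ is a smooth radial probability density supported in $\frac12\le|x|\le1$. By Newton's theorem, $G*q$ equals a constant $b\asymp1/r$ on the support of $V$. Define

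$$\rho=\frac1g+b,\qquad w=G*\Big(\frac{Vf}g-q\Big),\qquad G_r=G-G*q .$$

Then $\rho\asymp1/\varepsilon$, and the scattering equation gives the exact relation

$$\nabla^2w+Vw=q-\rho V.\tag{13}$$

Both $w$ and $G_r$ vanish for $|x|>r$. They are bounded by $C/|x|$, and their gradients by $C/|x|^2$.

For long wavelengths we use the kernel $K$ given by

$$\hat K=-\frac{\hat q}{\hat q+k^2/2+|k|\sqrt{k^2/4+\hat q}},\qquad\text{which solves}\qquad k^2\hat K+\hat q\,(1+\hat K)^2=0.\tag{14}$$

For small $r$ we have $k^2/4+\hat q\ge c(1+k^2)$, so $|\hat K|\le C|\hat q|/(1+k^2)$. The first two derivatives of $\hat K$ are $O(1/|k|)$ near zero and $O(k^{-2})$ at infinity, with rapid decay beyond $|k|=1/r$. Thus $\hat K$ is bounded in the Sobolev space $H^2$, and $k\hat K$ has $H^2$ norm $O(r^{-1/2})$. These norms control the $L^1$ and $L^2$ norms of $K$ and $\nabla K$. Also $|K|_\infty\le C/r$ and $|\nabla K|_\infty\le C/r^2$.

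We measure kernels by
$$[\chi]=|\chi|_1+\Big(\int_0^1\big||\chi|*P_s\big|_2^2\,ds\Big)^{1/2}.$$
The integral is at most $|\chi|_2^2$, and at most $C\iint|\chi(x)\chi(y)|/|x-y|$. Hence

$$[K]\lesssim1,\quad[\nabla K],\,[q],\,r[\nabla q]\lesssim r^{-1/2},\quad[\nabla w],\,[\nabla G_r]\lesssim r^{1/2},\quad[w]\lesssim r^{3/2}.\tag{15}$$

Finally set $\mathcal I=\frac12(\rho+K(0))$. We have $b=\int\hat q\,k^{-2}\,d^3k/(2\pi)^3$ and $|\hat K+\hat q/k^2|\le C/[k^2(1+k^2)]$. By dominated convergence,

$$\mathcal I-\frac1{2g}\ \longrightarrow\ \frac12\int\frac{d^3k}{(2\pi)^3}\Big[\sqrt{\frac{k^4}4+k^2}-\frac{k^2}2-1+\frac1{k^2}\Big]=\frac8{15\pi^2}.\tag{16}$$

It remains to prove that $I_L(1)=\mathcal I+o(1)$.

#### 2. The cost of steering the surface

**Lemma 1.** *Let $n>0$, $\theta$ and $S$ be adapted, spatially homogeneous fields on $[t_0,t_1]$, with $\mathsf En=1$ and*

$$\partial_tn=\tfrac12\nabla^2n+N+nW,\qquad N=\kappa(t)\,n-nU+S,\qquad U=\sigma*\theta,$$

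*where $\kappa(t)$ is deterministic. Put $\delta=n-1$ and assume that*

$$n=O(1),\quad\|\theta\|_2^2\le C/\varepsilon,\quad S=O(\varepsilon^{6/5}),\quad\chi*\delta=O(\varepsilon^{1/2}[\chi])\ \text{ for all }\chi.\tag{17}$$

*Define $\psi=K*\delta$, $\Sigma=\mathsf E[\delta\psi]$, $m=(1+\psi-\Sigma)n$ and $\theta_0=\rho\,\sigma*m$. Then*

$$\int_{t_0}^{t_1}\!\tfrac12\mathsf E\theta^2=\int_{t_0}^{t_1}\!\Big[\mathcal I+\rho(\kappa-1)+\tfrac12\mathsf E(\theta-\theta_0)^2\Big]-\frac\rho2\,\Sigma\Big|_{t_0}^{t_1}+O(\varepsilon^{1/10})(1+t_1-t_0).\tag{18}$$

*Proof.* We write $\frac12\theta^2=\frac12(\theta-\theta_0)^2+\theta\theta_0-\frac12\theta_0^2$ and compute the last two expectations.

*Preliminary bounds.* We have $\|U\|_2\le|\sigma|_1\|\theta\|_2\le C$ and $\kappa=\mathsf E[nU]-\mathsf ES$. So $\kappa$ and $\|N\|_{3/2}$ are bounded. Let $\mathcal Y=e^{-|x|}G$ be the kernel of $(1-\nabla^2)^{-1}$. By Parseval's identity,

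$$|\Sigma|+\|\nabla\psi\|_2^2\le C\big(\|\mathcal Y*\delta\|_2^2+\|\nabla \mathcal Y*\delta\|_2^2\big)=O(\varepsilon).\tag{19}$$

Also $\|\nabla^2\psi\|_2\le C$, and both $\psi$ and $r\nabla\psi$ are $O(\varepsilon^{1/2})$.

*The cross term.* Itô's formula gives
$$\dot\Sigma=\mathsf E[\psi\nabla^2\delta]+2\mathsf E[\psi N]+\Gamma,\qquad\Gamma=\int K(x)V(x)\,\mathsf E[n(0)n(x)]\,dx .$$
In particular $\dot\Sigma$ is bounded. Use this relation to eliminate $\mathsf E[\psi nU]$ from $\mathsf E[\theta\theta_0]=\rho\,\mathsf E[mU]$. The terms $\kappa\Sigma$ cancel, leaving

$$\mathsf E[\theta\theta_0]=\rho\kappa+\frac\rho2\Big(\mathsf E[\psi\nabla^2\delta]+\Gamma-\dot\Sigma\Big)+O(\varepsilon^{1/5}).\tag{20}$$

*Replacing $\rho V$ by $q$.* Whenever $\partial_ta=\alpha+K*(nW)$, the product $m=an$ satisfies

$$\begin{aligned}\partial_tm&=\tfrac12\nabla^2m-\nabla\!\cdot(n\nabla a)+\mathcal R+mW+n\,K*(nW),\\ \mathcal R&=\tfrac12n\nabla^2a+aN+n\alpha+n\,(KV)*n .\end{aligned}\tag{21}$$

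Here $a=1+\psi-\Sigma$ and $\alpha=\frac12\nabla^2\psi+K*N-\dot\Sigma$, so $\|\mathcal R\|_{4/3}\le C$.

Let $\Psi=w*(m-1)$. By (15) and (17), $\Psi=O(\varepsilon^{1/2}r^{3/2})=O(\varepsilon^{11/10})$ and $\nabla\Psi=O(\varepsilon^{7/10})$. Put $\mathcal C=\mathsf E[(m-1)\Psi]=O(\varepsilon^{11/10})$. Then
$$\dot{\mathcal C}=\mathsf E[m\,(\nabla^2w+Vw)*m]+2\mathsf E[n\nabla a\cdot\nabla\Psi]+2\mathsf E[\mathcal R\Psi]+O(\varepsilon r).$$
The last error collects the quadratic variations containing $K$, which are bounded by $C\varepsilon|w|_1(|K|_\infty+|K|_2^2)$. The two middle terms are $O(\varepsilon^{6/5})$ and $O(\varepsilon^{11/10})$. By (13),

$$\rho\,\mathsf E[m\,V*m]=\mathsf E[m\,q*m]-\dot{\mathcal C}+O(\varepsilon^{11/10}).\tag{22}$$

The same computation with $a=1$ gives (22) for $n$, with $\mathcal C_0=\mathsf E[\delta\,w*\delta]$ in place of $\mathcal C$.

*The soft interaction.* Say that a field has *size* $\alpha$ if it can be written as $X_0+\nabla\cdot X_1$ with $X_0=O(\alpha)$ and $X_1=O(r\alpha)$. If $X$ and $X'$ have sizes $\alpha$ and $\alpha'$, moving the derivatives onto $q$ gives $\mathsf E[X\,q*X']=O(\alpha\alpha')$. For any fields $\Xi$ and $X$,

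$$\Xi X=\Xi\,(q*X)+\nabla\Xi\cdot(\nabla G_r*X)-\nabla\!\cdot(\Xi\,\nabla G_r*X).\tag{23}$$

It follows that $\delta+\psi$ has size $\varepsilon^{3/10}$. The remainder $m-1-\delta-\psi=\psi\delta-\Sigma n$ has size $\varepsilon^{4/5}$. Since $\mathsf Em=1$, equation (22) yields

$$\mathsf E\theta_0^2=\rho+\rho\,\mathsf E[(\delta+\psi)\,q*(\delta+\psi)]-\rho\,\dot{\mathcal C}+O(\varepsilon^{1/10}).\tag{24}$$

Likewise $\mathsf E[n\,q*n]=1+O(\varepsilon^{3/5})$. On the support of $V$ we have $K=K(0)+O(\varepsilon/r^2)$, so

$$\rho\,\Gamma=K(0)(1-\dot{\mathcal C}_0)+O(\varepsilon^{1/5}).\tag{25}$$

Now combine (20), (24) and (25). The terms quadratic in $\delta$ cancel exactly, by (14). The boundary terms $\rho\,\mathcal C$ and $K(0)\mathcal C_0$ are $O(\varepsilon^{1/10})$. This gives (18). ∎

#### 3. Upper bound

Let $K^\circ$ be $K$ with its zero Fourier mode removed. Starting from $n=1$ and $\psi^\circ=0$, solve

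$$\begin{aligned}\partial_tn&=\tfrac12\nabla^2n+n-nU+S+nW,\\ \partial_t\psi^\circ&=(\tfrac12\nabla^2-1)\psi^\circ-K^\circ*\psi^\circ+K^\circ*(nW),\end{aligned}\tag{26}$$

with
$$\theta=\rho\,\sigma*\big((1+\check\psi)n\big),\qquad U=\sigma*\theta,\qquad S=(\tfrac12-q*n)_+ .$$
Here $\check\psi$ is $\psi^\circ$ truncated to $[-\frac12,\frac12]$. The source $S$ prevents local extinction of $n$. Appendix A proves the following estimates.

**Lemma 2.** *Uniformly in time, $\mathsf En=1+O(\varepsilon^{3/5})$. The normalized field $n/\mathsf En$ satisfies (17), and its associated $\theta_0$ obeys $\|\theta-\theta_0\|_2=o(1)$.*

For the normalized field, $\kappa=1-\partial_t\ln\mathsf En$ has long-time average 1. By (18), the long-time average of $\frac12\mathsf E\theta^2$ is $\mathcal I+o(1)$.

Drive (4) with $\xi=B-\theta$. Since $S\ge0$, comparison gives $e^tu\le n$, so $h_t\le-t+\ln\langle n\rangle$. By (G2) and Jensen's inequality,

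$$j-e_L(j)\le\mathcal I+o(1)\qquad\text{uniformly in } j\ge0.\tag{27}$$

Under this driving, the event $h_t\le-t+\sqrt t$ has probability tending to one. By the entropy inequality, its $\mathsf P$-probability decays at a rate of at most $\mathcal I+o(1)$ per unit space-time volume.

#### 4. Lower bound

Lemma 1 requires small fluctuations, which we can establish for the optimal strategy only on bounded time windows. We therefore make that strategy stationary, and then show that one window determines the long-time velocity with enough precision.

*A stationary tilt.* Extend the noise on $[0,\mathcal T]$ periodically in time. Let $e^{\mathcal T\gamma}$ be the principal eigenvalue of the positive kernel $Z_{0,\mathcal T}$. The exponent $\gamma$ is convex, nondecreasing and Lipschitz in $\xi$, because it is the limit of $(l\mathcal T)^{-1}\ln\langle Z_{0,\mathcal T}^l1\rangle$ as $l\to\infty$. It is invariant under space translations, cyclic time translations and time reversal.

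The eigenvalue lies between the minimum and the maximum of $u(\mathcal T)$. So $|\mathcal T\gamma-h_{\mathcal T}|$ is at most the oscillation of $\ln Z_{\mathcal T-1,\mathcal T}$. That oscillation has Gaussian tails, and its law does not depend on $\mathcal T$. By Hölder's inequality and convexity in $j$,

$$(\mathcal TL^3)^{-1}\ln\mathsf Ee^{-j\mathcal TL^3\gamma}\to e_L(j)\qquad(\mathcal T\to\infty),\tag{28}$$

locally uniformly in $j\ge0$.

Let $\mathsf Q\propto e^{-j\mathcal TL^3\gamma}\mathsf P$, and let $\mathsf s$ be its entropy per unit space-time volume. From now on, expectations refer to $\mathsf Q$. The drift in (G2) satisfies $\theta\ge0$. Shifting $\xi$ by a function of time alone shows that $\langle\theta\rangle=j\int\sigma$, so $\mathsf s\ge\frac12j^2\int V$. Also $\mathsf s$ is continuous in $j$ and vanishes at $j=0$. Given $\vartheta>0$, we can therefore choose $j>0$, bounded as $\mathcal T\to\infty$, with
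$$\mathsf s=\mathcal I-\vartheta .$$
We will show that this budget is too small to reach velocity $-1$.

Fix a large $T$, independent of $\varepsilon$. The field $\theta(t)$ is the conditional expectation of a stationary field, given the noise on the preceding interval of length $t$. Hence $\mathsf E\theta(t)^2$ is nondecreasing in $t$, and

$$\tfrac12\mathsf E\theta(t)^2\le\frac{\mathsf s\,\mathcal T}{\mathcal T-2T}\qquad(t\le2T).\tag{29}$$

Define the forward and backward solutions $u^+_\tau(t)=Z_{t-\tau,t}1$ and $u^-_\tau(t)=Z^\dagger_{t,t+\tau}1$. They have the same law. Call their mean $\bar u(\tau)$. The semigroup property gives $\mathsf E[u^+_\tau u^-_{\tau'}]=\bar u(\tau+\tau')$. Appendix B proves the following estimates.

**Lemma 3.** *Let $\varepsilon$ be small depending on $T$, let $L$ be large, and let $\mathcal T\ge4T$ and $\tau+\tau'\le2T$. Put $X=u^+_\tau u^-_{\tau'}/[\bar u(\tau)\bar u(\tau')]$. With $C$ independent of $T$:*

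*(i) $-C\bar u\le\bar u'\le0$, and $\|(u^\pm_\tau/\bar u(\tau))^{\pm1}\|_p\le C$ for all choices of signs.*

*(ii) $C^{-1}\le\bar u(\tau+\tau')/[\bar u(\tau)\bar u(\tau')]\le C$.*

*(iii) $\|\chi*(X-\mathsf EX)\|_p^2\le C_T\,\varepsilon\int_0^1||\chi|*P_s|_2^2\,ds$ for every $\chi$.*

*(iv) If $|\chi|\le|x|^{-2}$, then $\|\chi*(X-\mathsf EX)\|_p^2\le C\varepsilon\sqrt T$.*

*Choice of a window.* Put $z(\tau)=e^{\bar\kappa\tau}\bar u(\tau)$, with $\bar\kappa$ chosen so that
$$\int_0^Tz=\int_T^{2T}z .$$
Then $z(t_0+T)=z(t_0)$ for some $t_0\in[0,T]$.

By (ii), $\ln z$ is additive up to a bounded error, so $|\ln z(T)|\le C$. Let $M$ be the maximum of $|\ln z|$ on $[0,T]$. The maximum on $[0,2T]$ is then at most $M+C$. Doubling the maximizing time shows that it is also at least $2M-C$. Hence $z\asymp1$ on $[0,2T]$, uniformly in $T$.

Apply Lemma 1 on $[t_0,t_0+T]$ to $n=u/\bar u$, with $S=0$. Its hypotheses follow from (29), (i) and (iii). The mean of $\kappa=-\bar u'/\bar u$ on this window is $\bar\kappa$. By (iv) and the inequality in (19), $|\Sigma|\le C\varepsilon\sqrt T$. Dropping the positive square in (18), we obtain for large $\mathcal T$

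$$\rho(1-\bar\kappa)\ge\vartheta-CT^{-1/2}-o(1).\tag{30}$$

*From the window to the long-time velocity.* We claim that

$$\mathsf E\gamma\ge-\bar\kappa-C\varepsilon T^{-3/2}-o_L(1).\tag{31}$$

The argument uses a trial density, in the spirit of Donsker and Varadhan [17]. Set
$$\Phi_\pm=\frac1T\int_0^Te^{\bar\kappa\tau}u^\pm_\tau\,d\tau,\qquad S_\pm=\frac{1-e^{\bar\kappa T}u^\pm_T}T,$$
$$\Pi=\Phi_+\Phi_-,\qquad\Delta=\Phi_-S_+-\Phi_+S_- .$$
The fields $\Phi_\pm$ are $\mathcal T$-periodic. They solve the forward and backward equations, with extra potential $\bar\kappa$ and sources $S_\pm$.

Let $u_*$ solve (4) starting from the principal eigenfunction, and put $\ell=\ln(e^{\bar\kappa t}u_*/\Phi_+)$. The noise cancels from both $\ell$ and $\Pi$, which obey the classical equations
$$\partial_t\ell=\tfrac12\nabla^2\ell+\nabla\ln\Phi_+\cdot\nabla\ell+\tfrac12|\nabla\ell|^2-S_+/\Phi_+,$$
$$\partial_t\Pi=\tfrac12\nabla\!\cdot(\Phi_-\nabla\Phi_+-\Phi_+\nabla\Phi_-)+\Delta .$$

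Let $J=\nabla(\nabla^2)^{-1}\big(\Delta-\Pi\langle\Delta\rangle/\langle\Pi\rangle\big)$. Integration by parts gives
$$\langle\Pi\rangle\frac{d}{dt}\frac{\langle\Pi\ell\rangle}{\langle\Pi\rangle}=\big\langle\tfrac12\Pi|\nabla\ell|^2-J\cdot\nabla\ell-\Phi_-S_+\big\rangle\ge-\Big\langle\frac{|J|^2}{2\Pi}\Big\rangle-\langle\Phi_-S_+\rangle .$$
Over one period, $\langle\Pi\ell\rangle/\langle\Pi\rangle$ increases by $(\gamma+\bar\kappa)\mathcal T$. By stationarity,
$$\mathsf E\gamma+\bar\kappa\ge-\mathsf E\,\frac{\langle|J|^2/2\Pi\rangle+\langle\Phi_-S_+\rangle}{\langle\Pi\rangle}.$$

By (i), Jensen's inequality and $z\asymp1$, the moments of $1/\Pi$ and $1/\langle\Pi\rangle$ are bounded. Our choice of $\bar\kappa$ gives
$$\mathsf E[\Phi_\mp S_\pm]=T^{-2}\int_0^T\big(z(\tau)-z(\tau+T)\big)d\tau=0 .$$
Taking $\chi=L^{-3}$ in (iii) then shows that $\langle\Phi_-S_+\rangle$ and $\langle\Delta\rangle$ are $o_L(1)$ in $L^p$.

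Finally, $\Delta$ is a superposition of the fields $X$ of Lemma 3, with total weight $O(1/T)$. The kernel of $\nabla(\nabla^2)^{-1}$ has mean zero and is bounded by $C/|x|^2$. So (iv) gives $\|J\|_4^2\le C\varepsilon T^{-3/2}+o_L(1)$, which proves (31).

*Conclusion.* Since $\rho\varepsilon\le C$, equations (30) and (31) give
$$\rho(1+\mathsf E\gamma)\ge\vartheta-CT^{-1/2}-o(1).$$
Choose $T$ large, then $\varepsilon$ small, then $L$ large. The right side is positive, so $\mathsf E\gamma>-1$.

The left side of (28) equals $-j\mathsf E\gamma-\mathsf s$, which is therefore at most $j-\mathsf s$. Letting $\mathcal T\to\infty$, we find

$$\sup_{j\ge0}\,[\,j-e_L(j)\,]\ge\mathcal I-\vartheta .\tag{32}$$

Because $e_L(j)\ge j\mu_L$, equation (32) forces $\mu_L<1$, and negative $j$ do not contribute to $I_L(1)$. As $\vartheta$ was arbitrary, (27), (32) and (16) give (10).

In the original units, $\mu_L<\mu$ for every small $\mu$ and all large $L$, so $\mu_\infty=0$. For the probability in Theorem 2, Chernoff's inequality and (32) give one bound. The remark after (27), applied at $\mu+\mu^2$, gives the other. ∎

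## III. Discussion

In three dimensions, the two terms of the one-loop potential (2) behave differently at higher orders. The quartic coefficient is multiplied by $\mathcal A/\mathcal A_{\rm eff}$, which depends on the shape of the noise. The $|v|^5$ coefficient is exact, and contains only the bare $\mathcal A$, $\lambda$ and $\nu$. Through the rescaling that led to (10), the theorem also describes the removal of the ultraviolet cutoff at fixed $\beta$.

Inverting the Legendre transform in (9), and writing $g=4\pi a$, gives as $j\downarrow0$
$$e(j)=2\pi aj^2\Big(1-\frac{128}{15\sqrt\pi}\sqrt{ja^3}+o\big(\sqrt{ja^3}\big)\Big)$$
for every limit point $e$ of $e_L$. This is minus the Lee–Huang–Yang energy density at density $-j$ and scattering length $-a$, taken on the other branch of the square root. No continuation in the number of replicas was used to obtain it.

In one and two dimensions, the one-loop minima come from infrared terms and are present at any cutoff. Theorem 1 shows that the full potential does not have them. That theorem concerns a fixed correlation length, and does not address the white-noise limit or the small-$v$ exponent.

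We have not optimized $\beta_0$, and the proof gives no rate for the remainder in (3). The largest range of noise strengths for which (3) holds remains open.

## Appendix A: Estimates for the trial process

We prove Lemma 2. The coefficients of (26) are locally Lipschitz. The field $n$ is positive, and it is dominated by the solution of the linear equation with $U=0$ and $S=\frac12$. So there is a unique global solution, and it is spatially homogeneous.

*Moments.* Let $\chi_0=e^{-\sqrt{1+x^2}}$ and $M=(\chi_0*n)(t,0)$. Linear domination over one time unit, together with (12), gives $\|n(t)\|_p\le C$ for $t\le1$, and
$$\|n(t)\|_p\le C\big(1+\|M(t-1)\|_p\big)\qquad(t\ge1).$$

We have $\rho V\ge c\varepsilon^{-3}$ on a ball of radius $c\varepsilon$. Partitioning space into cubes of that diameter and using Cauchy–Schwarz gives $\chi_0*(nU)\ge cM^2$. Since $\nabla^2\chi_0\le C\chi_0$, Itô's formula yields
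$$\frac d{dt}\mathsf EM^p\le C\big(1+\mathsf EM^p+\|M\|_p^{p-2}\|n\|_p^2\big)-c\,\mathsf EM^{p+1}.$$
At a sufficiently large running maximum of $\|M\|_p$, the right side is negative. Hence $n=O(1)$ for all time, and so $U=O(1)$.

The Fourier modes of $\psi^\circ$ relax at the rate $k^2/2+1+\hat K\ge c(|k|+k^2)$. By (11) and Parseval's identity,
$$\psi^\circ,\ \nabla\psi^\circ=O(\varepsilon^{1/2}),\qquad\nabla^2\psi^\circ=O(\varepsilon^{3/10}).$$
Higher moments give $\psi^\circ-\check\psi=O(\varepsilon^2)$.

*Separating the rough part.* Write $\mathcal GF=\int_0^te^{-(t-s)}P_{t-s}*F(s)\,ds$. Both $\mathcal G$ and $\nabla\mathcal G$ preserve $O(\cdot)$ bounds. Decompose $\delta=n-1$ as $X+Y$, where
$$X=\mathcal G(nW),\qquad Y=\mathcal G(\delta+n-nU+S).$$
Then $\chi*X=O(\varepsilon^{1/2}[\chi])$ by (11), while $Y$ and $\nabla Y$ are $O(1)$.

*Replacing $\rho V$ by $q$.* Let $m=(1+\psi^\circ)n$ and $\Psi=w*m=O(r^2)$. Then
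$$\nabla\Psi=\nabla w*X+w*\nabla Y+\nabla w*(\psi^\circ n)=O(\varepsilon^{7/10}).$$
Equation (21) holds with $K^\circ$ in place of $K$, and now $\mathcal R=O(1)$. Itô's formula and (13) give
$$\begin{aligned}(\partial_t-\tfrac12\nabla^2)(n\Psi)={}&n\,(q-\rho V)*m-\nabla\!\cdot(n\nabla\Psi)+O(r^2)\\&+n\Psi W+n\,w*\big(mW+n\,K^\circ*(nW)\big).\end{aligned}$$

Apply $\mathcal G$. The left side contributes $O(r^2)$. So do the stochastic terms, by (11) and $|w|_1\le Cr^2$. With $\Xi=q*m-1$, we conclude that

$$Y=\mathcal G(\delta-\Xi-\delta\,\Xi+S)+O(\varepsilon^{7/10}).\tag{A1}$$

*A first bound.* Put $y=q*\delta\ge-1$. Then $y=Y+O(\varepsilon^{3/10})$ and $\Xi=y+O(\varepsilon^{1/2})$. By (23), both $\mathcal GX$ and $\mathcal G(X\Xi)$ are $O(\varepsilon^{3/10})$.

The definition of $S$ gives $y+y^2-S=\Lambda y$, with $\frac12\le\Lambda\le2+|y|$. So (A1) reads
$$Y=\mathcal G\big((1-\Lambda)Y\big)+\mathcal E,\qquad \mathcal E=O(\varepsilon^{3/10}).$$
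The difference $Y_1=Y-\mathcal E$ vanishes initially and solves
$$\partial_tY_1=\tfrac12\nabla^2Y_1-\Lambda Y_1+(1-\Lambda)\mathcal E .$$
Since $\Lambda\ge\frac12$, the maximum principle gives
$$|Y_1|\le\int_0^te^{-(t-s)/2}P_{t-s}*|(1-\Lambda)\mathcal E|\,ds .$$
Therefore $Y$, $y$, $\Xi$ and $r\nabla\Xi$ are all $O(\varepsilon^{3/10})$. Since $S\le Cy^4$, we also get $S=O(\varepsilon^{6/5})$.

*The sharp bound.* Equation (23) now gives
$$\mathcal G(\delta\,\Xi)=O(\varepsilon^{3/5}),\qquad\mathcal G(\delta-y)=O(\varepsilon^{7/10}),\qquad \Xi-y=q*(\psi^\circ n)=\psi^\circ+O(\varepsilon^{4/5}).$$
Inserting these into (A1), we find
$$\delta=\delta_{\rm lin}+O(\varepsilon^{3/5}),\qquad\delta_{\rm lin}=X-\mathcal G\psi^\circ .$$
Thus $Y=O(\varepsilon^{1/2})$ and $\mathsf En=1+O(\varepsilon^{3/5})$, and (17) follows for $n/\mathsf En$.

The fields $K^\circ*\delta_{\rm lin}$ and $\psi^\circ$ coincide, because their difference vanishes initially and is annihilated by $\partial_t-\frac12\nabla^2+1$. The zero mode $\langle\delta_{\rm lin}\rangle=\langle X\rangle$ is $o_L(1)$ by (11). Consequently
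$$\|\theta-\theta_0\|_2\le C\rho\,|\sigma|_1\,\varepsilon^{3/5}+o_L(1)=o(1).\qquad∎$$

## Appendix B: Estimates for the tilted measure

We prove Lemma 3. Here $o(1)$ is taken at fixed $T$. By stationarity and time reversal, it suffices to estimate propagators within $[0,2T]$. On that interval $\|U\|_2\le C$, by (29).

*Domination and concentration.* Since $U\ge0$, the propagator $Z$ is pointwise smaller than the one driven by $B$. So (12) holds under $\mathsf Q$. Future increments of $B$ are independent of $\mathcal F_s$. Hence, for any $\mathcal F_s$-measurable $a\ge0$,

$$\|Z_{s,t}a\|_p\le2\|P_{t-s}*a\|_p.\tag{B1}$$

Next,
$$D_{s,\cdot}Z_{0,t}(x,y)=\sigma*\big[Z_{s,t}(x,\cdot)Z_{0,s}(\cdot,y)\big].$$
Combining this with (G3), (12) and the inequalities of Hölder and Minkowski gives

$$\big\|\chi*\big(u^+_\tau u^-_{\tau'}-\bar u(\tau+\tau')\big)\big\|_p^2\le C\varepsilon\int_0^{2T}\big||\chi|*P_s\big|_2^2\,ds.\tag{B2}$$

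The same argument applies to the kernel $P_1Z_{0,t}P_1$. It also applies to $P_\alpha*Z_{0,t}a$, for fixed $\alpha>0$ and bounded deterministic $a$. Each differs from its mean by $o(1)$ in $L^p$.

*Proof of (i)–(iii).* The derivative $\bar u'=-\mathsf E[uU]$ is nonpositive and bounded. For fixed $\alpha>0$, (B1) and (B2) give
$$\|u(t)\|_p\le2\bar u\big((t-\alpha)_+\big)+o(1)\le2\bar u(t)+C\alpha+o(1).$$
As $\alpha$ is arbitrary, $\|u\|_p\le2\bar u+o(1)$. Therefore $\bar u'\ge-C\bar u-o(1)$, and $\bar u(t)\ge e^{-Ct}-o(1)$. For small $\varepsilon$ the errors can be absorbed, so $\|u\|_p\le3\bar u$ and $\bar u'\ge-C\bar u$.

For negative moments we follow the argument of Talagrand, in the form used by Carmona and Hu [18]. We have
$$\mathsf E|Du(t,x)|^2\le C\int_0^t\bar u(s)^2\,(V*P_{2(t-s)})(0)\,ds\le C\bar u(t)^2,$$
since the range $t-s\ge1$ contributes only $O(\varepsilon)$. By the Paley–Zygmund and Markov inequalities, there is a set of probability at least $c$ on which $u\ge\bar u/2$ and $|D\ln u|\le C$.

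Since $\ln u$ is convex, $\ln(u/\bar u)$ is at least $-\ln2$ minus $C$ times the distance to that set. By (G3), the moments of $\bar u/u$ are bounded. This proves (i).

Statement (ii) follows from (i) and $\bar u(\tau+\tau')=\mathsf E[u^+_\tau u^-_{\tau'}]$. Statement (iii) follows from (B2), because $||\chi|*P_s|_2$ decreases with $s$.

*The mean propagator is diffusive.* For bounded $k$, put
$$u_k=Z_{0,t}e^{ik\cdot x},\qquad c_k(t)=\frac{e^{-ik\cdot x}\,\mathsf Eu_k}{\bar u},\qquad X_k=u_k-c_ke^{ik\cdot x}u .$$
Then $|u_k|\le u$, $|c_k|\le1$ and $\mathsf EX_k=0$. Moreover

$$c_k'=-\tfrac12k^2c_k-e^{-ik\cdot x}\,\mathsf E[UX_k]/\bar u,\tag{B3}$$

so $c_k$ is Lipschitz.

Write Duhamel's formula on $[(t-\alpha)_+,t]$ for $u_k$, and subtract $c_k(t)e^{ik\cdot x}$ times the formula for $u$. The integrands contain
$$u_k(s,y)-c_k(t)e^{ik\cdot x}u(s,y)=X_k(s,y)+O(|t-s|+|x-y|)\,u(s,y).$$

The term containing $U$ is at most $2\int P_{t-s}*(Uu)\,ds$. This is $O(\alpha)$ in $L^1$. It is bounded in $L^4$, by the Duhamel formula for $u$ itself. By interpolation it is $O(\alpha^{1/3})$ in $L^2$.

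The initial term $P_\alpha*X_k(t-\alpha)$ has mean zero, so it is $o(1)$. For $t\le\alpha$ it is absent, since $X_k(0)=0$. The Itô isometry now gives
$$\|X_k(t)\|_2\le\sqrt{2\beta}\,\sup_s\|X_k(s)\|_2+C_{T,k}\,\alpha^{1/3}+o(1).$$
Since $2\beta<1$ and $\alpha$ is arbitrary, $\sup_t\|X_k\|_2=o(1)$. By (B3), $c_k=e^{-k^2t/2}+o(1)$, locally uniformly in $k$. Fourier inversion gives
$$\mathsf E[P_1Z_{0,t}P_1]=\bar u(t)P_{t+2}+o(1),$$
uniformly in space.

*Proof of (iv).* For $t\ge3$, apply (B1) on the last unit of time. Then reverse time and apply it on the first unit. This gives
$$\|Z_{0,t}(x,y)\|_p\le4\|P_1Z_{0,t-2}P_1(x,y)\|_p\le C\bar u(t)P_t(x-y)+o(1).$$
Use (12) for large $|x-y|$, and for $t\le3$. We obtain
$$\|Z_{0,t}(x,y)\|_p\le\big(C\bar u(t)P_t+\zeta_t\big)(x-y),\qquad|\zeta_t|_1+|\zeta_t|_2=o(1).$$

Repeat the derivation of (B2) with this bound and with (i). By (ii), the factors of $\bar u$ combine into $\bar u(\tau)\bar u(\tau')$. Since $|x|^{-2}\in L^1+L^2$, Young's inequality shows that $\zeta$ contributes only $o(\varepsilon)$. Finally $||\chi|*P_s|_2^2\le Cs^{-1/2}$, and integrating over $s\le2T$ gives (iv). ∎
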